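\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ov}{\overline}

\title{Triangulation of semi-algebraic maps\\ over $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
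Over a $p$-adically closed field, every continuous semi-algebraic map becomes a coordinate projection between simplicial complexes after a modification of its target in codimension two. This extends Darni\`ere's triangulation theorem from sets to maps, and the modification cannot be avoided in general. We obtain an exact normal form for continuous functions, and we show that polynomials of bounded degree have finitely many topological types.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Semi-algebraic geometry over a $p$-adically closed field $K$ rests on quantifier elimination \cite{Mac,PR} and on Denef's cell decomposition \cite{De}. These tools suffice to classify sets up to semi-algebraic bijection \cite{Cl01}, but they do not record how the pieces of a set are attached. That information is supplied by Darni\`ere's triangulation theorem \cite[Theorem~2.20]{Da19}, which uses the $p$-adic simplexes of \cite{Da17}. Let $R$ be the valuation ring of $K$ and $\pi$ a uniformizer. The theorem says that every semi-algebraic set is semi-algebraically homeomorphic to a simplicial complex. Moreover, finitely many given functions can be made monomial on each simplex, up to a root of unity and a factor in $1+\pi^nR$.

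The functions are thus described only to a fixed precision, which does not determine their fibers. One would like to triangulate the source and the target of a map together, so that the map becomes exactly simplicial. Over the reals this was done by Hardt for proper maps with finite fibers \cite{Ha}, and by Shiota for functions \cite{Sh97} and for proper Thom maps \cite{Sh00}. Teissier treated arbitrary proper subanalytic maps after local blowings-up of the target \cite{Te}. We know of no $p$-adic version of these results.

We say that a map is \df{triangulated} if its source and target are simplicial complexes and it sends each simplex onto a simplex by forgetting the last non-zero coordinates. A \df{modification} is a proper surjection which is a homeomorphism between dense open sets. Precise definitions are in Section~\ref{se:notation}. Our main result is Theorem~\ref{th:main}, which reads informally as follows.

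\begin{theorem*}[Relative Triangulation]
Let $f:X\to Y$ be any continuous semi-algebraic map. There is a modification $Y'\to Y$, which is a homeomorphism outside a closed subset of $Y$ of dimension at most $\dim Y-2$, such that $X\times_YY'\to Y'$ can be triangulated. At the same time, finitely many given semi-algebraic functions on $X$ and $Y$ can be made monomial mod $1+\pi^nR$ on each simplex.
\end{theorem*}

Darni\`ere's theorem is the case where $Y$ is a point. Our proof does not use it. The bound $\dim Y-2$ is optimal (Example~\ref{ex:sharp}). When $Y$ is a curve there is no modification, so one function can be described with no error factor.

\begin{theorem*}[Exact Monomialization]
Given a continuous semi-algebraic function $f:X\to K$, the triangulation of $X$ in Darni\`ere's theorem can be chosen so that, on each simplex, $f$ is constant or equal to $c+\lambda x^k$. Here $c,\lambda\in K$, $k\in\ZZ$, and $x$ is the first non-zero coordinate.
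\end{theorem*}

The natural hope would be to remove the modification for all maps. This is impossible, even between surfaces and even if arbitrary monomial maps are allowed in place of projections (Proposition~\ref{pr:monomial}). Unlike in the real case, Thom's condition does not help (Example~\ref{ex:thom}). For closed and bounded sets we determine exactly when the Relative Triangulation Theorem holds without modification.

\begin{theorem*}[Criterion]
Let $f:X\to Y$ be a continuous semi-algebraic map between closed and bounded sets. Then $f$ can be triangulated compatibly with every finite family of semi-algebraic subsets and functions if and only if $X$ is the union of two closed semi-algebraic sets $X_1,X_2$ such that $\dim f(X_1)\le1$ and $f$ is finite-to-one on $X_2$.
\end{theorem*}

As an application we get the $p$-adic counterpart of a theorem of Fukuda \cite{Fu}.

\begin{theorem*}[Finiteness]
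The polynomial functions $K^m\to K$ of degree at most $d$ fall into finitely many classes modulo semi-algebraic homeomorphisms of $K^m$ and of $K$.
\end{theorem*}

The precise statements end Section~\ref{se:notation}. Section~\ref{se:appli} derives the Finiteness Theorem from them, and Section~\ref{se:obstr} proves the negative results. In Section~\ref{se:toric} we construct an action of a group $(1+\pi^MR)^q$ along the fibers of $f$. This reduces the problem to Presburger sets with parameters in $Y$, which are divided into cells in Section~\ref{se:cells}. Section~\ref{se:cart} turns the cells into simplexes, and Section~\ref{se:triang} completes the proofs.

\begin{remark}
Several ideas come from elsewhere. Components of the roots of a polynomial serve as centers of cells in \cite{De}. Dividing by a dominant coefficient before a Nagata change of variables is a standard preparation, see \cite{DD}. Blowing up the target is the strategy of \cite{Te}. The extraction of roots and the renumbering of coordinates in Section~\ref{se:cart} follow \cite[Section~7]{Da19}. Proposition~\ref{pr:monomial} adapts Thom's idea of encoding a dynamical system in a map \cite{Th}.
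\end{remark}

We leave two questions open.

\begin{problem}
Characterize the maps which have at least one triangulation, when no compatibility with subsets is required.
\end{problem}

\begin{problem}
Prove the Relative Triangulation Theorem for $p$-adic subanalytic maps.
\end{problem}

\section{Prerequisites and notation}\label{se:notation}

Let $v$ be the valuation of $K$, with value group $\cZ\supseteq\ZZ$ and $v\pi=1$. We give $\Gamma=\cZ\cup\{\infty\}$ the order topology, and put $U_n=1+\pi^nR$. The symbol $|\cdot|$ denotes the absolute value in $\cZ$ and the maximum norm in $\ZZ^s$. For subsets of a topological space, $A\le B$ means $A\subseteq\ov B$.

\subsection{Semi-algebraic sets}

From now on all sets and maps are semi-algebraic, that is, definable with parameters in the field $K$. A subset of $K^m\times\Gamma^k$ is semi-algebraic if its preimage in $K^{m+k}$ is. Partitions are finite, and \df{compact} means closed and bounded. We use the following standard facts \cite{PR,vdD,SvdD}; see also \cite[Section~2]{Da19}.
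\begin{itemize}
\item $K$ is elementarily equivalent to a finite extension of $\QQ_p$. A relatively algebraically closed subfield of a $p$-adically closed field is an elementary substructure.
\item Every surjection has a section (Skolem functions). Hence a finite-to-one map is injective on the pieces of some partition.
\item The dimension of a set is that of its Zariski closure. It is also the largest transcendence degree over $K$ of its points in elementary extensions. It is definable in families, and $\dim(\ov A\setminus A)<\dim A$ for $A\neq\emptyset$. Every map is continuous on a dense open subset of its domain.
\item Continuous images of compact sets are compact. Hence a continuous injection on a compact set is an embedding, and a map with compact graph is continuous.
\end{itemize}
We identify $\PP^k(K)$ with the compact set of vectors in $R^{k+1}\setminus\pi R^{k+1}$ whose first unit coordinate is $1$.

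\subsection{Angular components and colourings}

Let $\ac_n:K^\times\to(R/\pi^nR)^\times$ be the semi-algebraic homomorphism which sends $\pi$ to $1$ and each unit to its residue, and put $\ac_n0=0$. Two elements have the same class mod $U_n$ if and only if they have the same $v$ and $\ac_n$. Let
\[
Q_{N,M}=\{0\}\cup\{x: vx\in N\cZ,\ \ac_Mx=1\},\qquad D=R\cap Q_{1,M}.
\]
The index $M$ in $D$ will be clear from the context. If $M>vN$, then $x\mapsto x^N$ is a homeomorphism from $Q_{1,M}$ onto $Q_{N,M+vN}$ \cite[Lemma~2.8]{Da19}.

A \df{colouring} of $X$ is a map $X\to\cZ^k$, not necessarily continuous. A colouring can record finitely many subsets, by their indicator functions. It can also record the classes mod $U_n$ of finitely many $K$-valued functions.

\begin{lemma}\label{le:elim}
Let $A\subseteq K^m\times K^q\times\cZ^k$ be stable under multiplication of the second factor by $U_M^q$. There are polynomials $P_1,\dots,P_s$ on $K^m$ and an integer $n$ with the following property. Once the values $\ac_nP_l(y)$ and $\ac_Mz_i$ are fixed, the condition $(y,z,\alpha)\in A$ is equivalent to a parameter-free Presburger formula in $\alpha$ and those of the $vP_l(y)$, $vz_i$ which are finite.

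In particular, every colouring depends only on the classes mod $U_n$ of finitely many polynomials, for some $n$.
\end{lemma}

\begin{proof}
Henselian fields of characteristic zero eliminate field quantifiers relative to their leading term structures \cite{Ba}, \cite[Section~4]{Fl}, which here are the quotients $K^\times/U_n$. So membership in $A$ depends on $y$ only through the classes mod $U_n$ of finitely many polynomials. When the angular components are fixed, it depends only on valuations. Semi-algebraic subsets of powers of $\cZ$ are Presburger definable \cite{Cl03}, and the parameters are valuations of constants, which we add to the $P_l$.
\end{proof}

\subsection{Simplexes and complexes}

We recall the definitions of \cite{Da17,Da19}. The \df{support} of $a\in\Gamma^q$ is the set of $i$ with $a_i<\infty$, and the support of $x\in K^q$ is that of $vx$. A function on a subset of $\Gamma^q$ of constant support is \df{affine} if it is identically $\infty$, or is a $\QQ$-linear combination of the finite coordinates plus a constant in $\cZ\otimes\QQ$. It is \df{largely continuous} if it extends continuously to the closure of its domain, the value $\infty$ being allowed.

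Discrete \df{polytopes} are defined inductively, starting with the point $\Gamma^0$. A set $A\subseteq\Gamma^q$ with support $I$ is a polytope if its projection $\widehat A\subseteq\Gamma^{q-1}$ is a polytope and
\[
A=\{(\widehat a,a_q)\text{ with support }I:\ \widehat a\in\widehat A,\ \mu(\widehat a)\le a_q\le\nu(\widehat a)\}
\]
for some largely continuous affine functions $0\le\mu\le\nu$. Thus each coordinate has two \df{bounds}, which depend on the earlier coordinates. The \df{faces} of $A$ are the pieces of the partition of $\ov A$ by supports. A polytope is a \df{simplex} if its faces form a chain for $\le$. A \df{simplex of index $M$} is the preimage in $D^q$ of a discrete simplex. It is stable under $U_M^q$, and its dimension is the size of its support.

We call a simplex \df{integral} if its finite bounds can be taken with coefficients in $\ZZ$ and constant term in $\cZ$. The bounds of a non-zero coordinate are then the minimum and the supremum of its valuation, so they are determined as functions.

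A \df{simplicial complex} in $D^q$ is a finite family of simplexes such that any two of their faces are equal or disjoint. It is \df{closed} if it contains all these faces, and \df{rooted} if it has a least element. A \df{complex of index $M$} is a finite collection $\cS$ of rooted complexes, each in its own copy of some $D^q$. Their disjoint union is denoted $\biguplus\cS$. Any subfamily of $\cS$ is again a complex of index $M$, once its members are grouped according to their least face in the subfamily. The topology is unchanged, because these groups have clopen unions.

\subsection{Triangulated maps}

A \df{triangulation of index $M$} of a continuous map $f:X\to Y$ consists of complexes $\cS,\cT$ of index $M$ with integral simplexes, and homeomorphisms $\varphi:\biguplus\cS\to X$ and $\psi:\biguplus\cT\to Y$, such that $\Phi=\psi^{-1}f\varphi$ has two properties:
\begin{enumerate}
\item $\Phi$ maps each simplex of $\cS$ onto a simplex of $\cT$;
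\item the list of non-zero coordinates of $\Phi(x)$ is an initial segment of that of $x$.
\end{enumerate}
In particular $\Phi$ is \df{Cartesian}: on each simplex, every coordinate of $\Phi$ is either $0$ or one of the coordinates of the source. The Cartesian morphisms of \cite[Section~7]{Da19} also have this property. We use the word simplex for the images under $\varphi$ and $\psi$ as well.

Let $\theta$ be a $K$-valued function on a subset of $X$ or $Y$. The triangulation is \df{$(n,N)$-adapted} to $\theta$ if the domain of $\theta$ is a union of simplexes and, in the coordinates of each of them,
\[
\theta\in \lambda\prod_{i}x_i^{N\alpha_i}\cdot U_n
\]
for some $\lambda\in K$ and $\alpha_i\in\ZZ$, the product being over the support.

A \df{modification} of $Y$ is a continuous surjection $\sigma:Y'\to Y$ under which compact sets have compact preimages, and which is a homeomorphism over a dense open set whose preimage is dense. We write $f':X\times_YY'\to Y'$ for the pull-back of $f$. Functions and colourings are pulled back without change of notation.

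\begin{theorem}[Relative Triangulation]\label{th:main}
Let $f:X\to Y$ be continuous, let $(\theta_i)$ be a finite family of $K$-valued functions on subsets of $X$ or $Y$, and let $n,N\ge1$. There are a closed set $\Sigma\subseteq Y$ with $\dim\Sigma\le\dim Y-2$, and a modification $\sigma:Y'\to Y$ which is a homeomorphism over $Y\setminus\Sigma$, with the following property. For every sufficiently large $M$, the map $f'$ has a triangulation of index $M$ which is $(n,N)$-adapted to the $\theta_i$ and in which $\sigma^{-1}(\Sigma)$ is a union of simplexes.
\end{theorem}

So $f$ itself is triangulated over $Y\setminus\Sigma$, and over all of $Y$ if $\dim Y\le1$.

\begin{theorem}\label{th:nomod}
Assume that $X$ and $Y$ are compact, and that $X=X_1\cup X_2$ with $X_1,X_2$ closed, $\dim f(X_1)\le1$ and $f$ finite-to-one on $X_2$. Then Theorem~\ref{th:main} holds with $\sigma$ the identity.
\end{theorem}

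\begin{theorem}\label{th:function}
If $Y=K$, the triangulation of $f$ in Theorem~\ref{th:main} can be chosen so that on each simplex $f\varphi$ is constant or equal to $c+\lambda x^k$. Here $x$ is the first non-zero coordinate, $c\in K$, $\lambda\in K^\times$, and $k$ is a non-zero multiple of $N$.
\end{theorem}

\section{Applications}\label{se:appli}

In this section we assume Theorem~\ref{th:main}. We use two facts from \cite[Propositions~3.5 and~3.11]{Da17}. First, the limits of the bounds of a simplex are bounds for its faces. Second, on a given face such a limit is either identically $\infty$ or finite, and in the finite case the bound factors through the coordinate projection onto that face.

The complexes in a triangulation of a map between compact sets are closed. The \df{type} of such a triangulation consists of the index $M$, the ambient dimensions, the abstract ordered sets $\cS$ and $\cT$ with their supports, the map $\cS\to\cT$, and, for each bound of each simplex, the set of faces on which its limit is $\infty$.

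\begin{proposition}\label{pr:rigid}
Let $\Phi$ and $\Phi'$ come from triangulations of the same type. There are homeomorphisms $h:\biguplus\cS\to\biguplus\cS'$ and $g:\biguplus\cT\to\biguplus\cT'$, mapping each simplex onto the corresponding one, such that $\Phi'h=g\Phi$.
\end{proposition}

\begin{proof}
\emph{One coordinate.} For $a,b\in D$ with $a\ne0$ and $va\le vb$, let $I(a,b)=\{t\in D\setminus\{0\}:va\le vt\le vb\}$. For $b\neq0$ define $\omega_b:U_M\to I(1,b)$ by
\[
\omega_b(1+\pi^M\tau)=
\begin{cases}
\tau&\text{if }\tau\in D\text{ and }v\tau<vb,\\
b(1+\pi^M\tau/b)&\text{if }\tau\in D\text{ and }v\tau\ge vb,\\
b(1+\pi^M\tau)&\text{if }\tau\in R\setminus D.
\end{cases}
\]
This is a bijection, since the last two cases together cover $bU_M$ exactly once. Both $\omega_b$ and its inverse are jointly continuous in $b$ and the variable. Indeed the three cases are clopen away from $\tau=0$, and at $\tau=0$ the last two formulas have the same limit.

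We now define bijections $F:I(a,b)\to I(a',b')$ when $b,b'$ are both zero or both non-zero. Dividing by $a$ and $a'$, we may assume $a=a'=1$. If $b=b'=0$, let $F$ be the identity. If $vb\le vb'<\infty$, let $F(t)=t$ for $vt<vb$, and $F(t)=b\,\omega_{b'/b}(t/b)$ for $vt=vb$. If $vb>vb'$, exchange $b$ and $b'$ and take the inverse. Then $F$ is continuous in $(t,a,b,a',b')$, including where $b=b'=0$, and
\begin{equation}\label{eq:F}
vF(t)\ge\min(vt-va+va',\,vb').
\end{equation}

\emph{Lifting the bounds.} For each simplex $S$ and $k\in\Supp S$, integrality gives $D$-valued monomials $a_{S,k},b_{S,k}$ in the earlier coordinates whose valuations are the two bounds of $x_k$. An infinite bound is lifted to $0$. For a finite bound we make the choice on the least face on which $x_k\ne0$ and the bound is finite, and use the same monomial on $S$. The two facts above allow this. We make these choices in $\cT$ first, and for the coordinates of $S\in\cS$ kept by $\Phi$ we use the monomials of $\Phi(S)$. Thus $a_{S,k},b_{S,k}$ tend to $a_{S_0,k},b_{S_0,k}$ on every face $S_0$ with $k\in\Supp S_0$. We do the same for $\Phi'$.

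\emph{The homeomorphisms.} For $x\in S$ define the coordinates of $h(x)$ in increasing order. If $k\notin\Supp S$, let $h_k(x)=0$. Otherwise let $h_k(x)=F(x_k)$, with parameters
\[
a_{S,k}(x),\quad b_{S,k}(x),\quad a_{S',k}(h(x)),\quad b_{S',k}(h(x)).
\]
These involve only earlier coordinates, so $h$ is a well-defined bijection from $S$ onto $S'$. Define $g$ in the same way. Then $\Phi'h=g\Phi$.

Let $x\in S$ tend to a point $x_0$ of a face $S_0$. We show that $h_k(x)\to h_k(x_0)$ by induction on $k$. If $k\in\Supp S_0$, this follows from the continuity of $F$. If $k\in\Supp S\setminus\Supp S_0$, then $vx_k\to\infty$. So $vb\to\infty$, and $vb'\to\infty$ because the types agree. Either $va$ has a finite limit, or both $va$ and $va'$ tend to $\infty$. In both cases $h_k(x)\to0$ by \eqref{eq:F}. Thus $h$ is a continuous bijection between compact sets, and so is $g$.
\end{proof}

\begin{theorem}[Finiteness]
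A semi-algebraic family $(f_a:X_a\to K)_{a\in A}$ of continuous functions contains only finitely many functions up to semi-algebraic homeomorphisms of the source and of $K$.
\end{theorem}

\begin{proof}
Say $X_a\subseteq K^m$. Take the closure of the graph of $f_a$ in $(\PP^1)^m\times\PP^1$ and project it to the last factor. By Theorem~\ref{th:main}, this map has a triangulation in which the graph and $K\subseteq\PP^1$ are unions of simplexes. Add to its type the list of these simplexes.

The same holds for every point $a$ of $A$ in an elementary extension of $K$. It is a first-order condition on $a$ that given formulas, with some choice of parameters, define such a triangulation of a given type. By the compactness theorem, finitely many types therefore suffice for all $a\in A$. Now apply Proposition~\ref{pr:rigid}.
\end{proof}

\section{Obstructions}\label{se:obstr}

Let $\Phi$ be a continuous Cartesian map and $S$ a simplex of its source. If $\Phi$ omits a non-zero coordinate of $S$, all its fibers on $S$ are infinite, because that coordinate can be multiplied by $U_M$. If it omits none, then by continuity it is injective on the closure of $S$ in the source.

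\begin{theorem}[Criterion]\label{th:crit}
For a continuous map $f:X\to Y$ between compact sets, the following are equivalent.
\begin{enumerate}
\item For all $(\theta_i)$, $n$ and $N$, Theorem~\ref{th:main} holds with $\sigma$ the identity.
\item For every $Z\subseteq X$, there are homeomorphisms of $X$ and $Y$ with simplicial complexes in which $Z$ is a union of simplexes and $f$ is Cartesian.
\item $X=X_1\cup X_2$ with $X_1,X_2$ closed, $\dim f(X_1)\le1$ and $f$ finite-to-one on $X_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:nomod} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is clear. Assume (2). By the observation above, if $f$ is injective on a set $Z$ then it is finite-to-one on $\ov Z$.

Let $W$ be the open set of points of $X$ having a neighbourhood whose image has dimension at most $1$. Then $\dim f(W)\le1$. Otherwise a section $f(W)\to W$ would be continuous at some point where $f(W)$ has local dimension at least $2$, contradicting the definition of $W$. Put $X_1=\ov W$ and $X_2=X\setminus W$. Then $\dim f(X_1)\le 1$. Suppose that $f_{|X_2}$ has an infinite fiber $E$.

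In a large elementary extension, choose $e\in E$ of transcendence degree $1$ over $K$. Let $K_1$ be the relative algebraic closure of $K(e)$. Choose $t\ne0$ with $vt>v(K_1^\times)$, and let $K_2$ be the relative algebraic closure of $K_1(t)$. Then $K\prec K_1\prec K_2$, and $K_2$ has transcendence degree $2$ over $K$.

Work in $K_2$. As $e\notin W$, the image of the set of $x\in X$ with $x-e\in tR^m$ has dimension at least $2$. So its projection to some pair of coordinates contains a product of two balls. Every ball generates the field $K_2$, hence this product contains a pair algebraically independent over $K$. We get a point $x$ of $X$ such that $x-e\in tR^m$ and $x$ is algebraic over $K(f(x))$. By Skolem functions, $x=s(f(x))$ for a map $s$ defined over $K$.

Let $Z$ be the set of fixed points of $s\circ f$. Then $f$ is injective on $Z$. Every ball around $e$ defined over $K_1$ meets $Z$ in $K_2$, hence also in $K_1$. So $e\in\ov Z$. As $e$ is transcendental, $\ov Z\cap E$ is infinite, a contradiction.
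\end{proof}

\begin{example}\label{ex:sharp}
For $d\ge2$ let $f(s,u,w)=(s,su,w)$ on $X=R\times R\times R^{d-2}$, and let $Y=f(X)$. Suppose that $f$ is triangulated over an open set $V\subseteq Y$. The simplexes of dimension $d$ are dense in $f^{-1}(V)$. No coordinate is omitted on them, because $f$ is injective where $s\ne0$. So $f$ has finite fibers over $V$, and $V$ misses $\{(0,0)\}\times R^{d-2}$. The bound on $\dim\Sigma$ in Theorem~\ref{th:main} is therefore optimal.
\end{example}

\begin{example}\label{ex:thom}
Let $X=\{(s,t,u)\in R^3:v(t-su)\ge2vs\}$, $f(s,t,u)=(s,t)$ and $Y=f(X)$. The compact set $X$ is the union of $L=\{(0,0)\}\times R$ and an open subset of $K^3$. These two strata are mapped submersively onto $\{0\}$ and $Y\setminus\{0\}$, and on both the kernel of the differential is the $u$-axis. So the conditions of Whitney and Thom hold trivially.

Yet $f$ is not conjugate to a Cartesian map $\Phi$. If it were, some simplex $S_0$ would contain infinitely many points of $L$, so $\Phi$ would omit a non-zero coordinate $x_i$ of $S_0$. Take $e=(0,0,u)$ in $S_0$, and let $s\to0$ in such a way that $(s,su,u)$ stays in one simplex $S$. By continuity $\Phi$ omits $x_i$ on $S$ too. Multiplying $x_i$ by a fixed element of $U_M\setminus\{1\}$ gives points of $f^{-1}(s,su)$ which tend to a point other than $e$. But these fibers shrink to $e$.
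\end{example}

A map between complexes is \df{monomial} if it sends each simplex into one of the ambient spaces of the target, with coordinates of the form $\lambda\prod x_i^{\alpha_i}$, where $\lambda\in K$ and $\alpha_i\in\ZZ$.

\begin{proposition}\label{pr:monomial}
There is a continuous map between compact sets of dimension $2$ which is not conjugate to any monomial map between simplicial complexes.
\end{proposition}

\begin{proof}
Let $g(u)=u+u^2$, a bijection of $\pi R$. Let $X$ consist of the points
\[
p_1(s,u)=(s,su,u,0),\qquad p_2(s,u)=(s,su,g(u),s)\qquad(s\in R,\ u\in\pi R).
\]
Let $f$ be the projection to the first two coordinates, and $Y=f(X)$. The third coordinate identifies $E=f^{-1}(0)$ with $\pi R$, and $f$ is finite-to-one outside $E$. Suppose that $f$ is conjugate to a monomial map $\Phi$.

On a simplex of dimension $2$ the matrix of exponents of $\Phi$ has rank $2$, since otherwise all fibers there would be infinite. So $\Phi$ has finite fibers on it. Hence all but finitely many $u\in E$ lie in simplexes of dimension $1$. Let $x(u)$ be the non-zero coordinate of $u$. The function $x$ is injective on each simplex.

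For all but finitely many $u$, we can let $s\to0$ so that $p_1(s,u)$ and $p_2(s,u)$ each stay in a fixed simplex of dimension $2$. Their common image has exactly two non-zero coordinates $y=(y_1,y_2)$. Inverting the matrices of exponents gives
\[
x(u)^k=\lim\lambda_1y^{\alpha_1},\qquad x(g(u))^k=\lim\lambda_2y^{\alpha_2},
\]
where $k\ge1$, $\lambda_j\in K^\times$ and $\alpha_j\in\ZZ^2\setminus\{0\}$ belong to a finite list independent of $u$. The limits of $y_1,y_2$ are coordinates of the point $0\in Y$. If both are non-zero, $x(u)$ belongs to a fixed finite set. So for all but finitely many $u$ the pair $(vy_1,vy_2)$ is unbounded, which forces $\alpha_1$ and $\alpha_2$ to be proportional. Therefore
\begin{equation}\label{eq:dyn}
x(g(u))^a=\lambda\,x(u)^b
\end{equation}
for one of finitely many triples $(a,b,\lambda)$ with $a,b\in\ZZ\setminus\{0\}$.

Let $u\to0$ within one simplex and with a fixed triple. Then $x(u)$ has a limit $x_0$. Since $g(u)/u\to1$, Lemma~\ref{le:elim} shows that any given colouring takes the same value at $u$ and $g(u)$ for small $u$. So $g(u)$ is eventually in the same simplex as $u$, and
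\[
\frac{x(g(u))-x_0}{x(u)-x_0}\longrightarrow1.
\]
It follows that $a=b$ in \eqref{eq:dyn}: take valuations if $x_0=0$, and expand to first order if $x_0\ne0$. Then $x(g(u))/x(u)$ takes finitely many values and tends to $1$. Hence $g(u)=u$ for small $u\neq0$, which is false.
\end{proof}

\section{Toric systems}\label{se:toric}

\subsection{Definition and first properties}

Let $f:X\to Y$ be a continuous map between compact sets. A \df{toric system} for $f$ consists of a continuous map $z:X\to R^q$ and a finite cover of $X$ by compact sets $X_j$, called \df{sheets}, such that:
\begin{itemize}
\item $(f,z)$ is injective on each sheet;
\item for some $M$, all the sets $(f,z)(X_j\cap X_k)\subseteq Y\times R^q$, including those with $j=k$, are stable under multiplication of the second factor by $U_M^q$.
\end{itemize}
When $Y$ is a point we speak of a toric system \df{on} $X$.

For $u\in U_M^q$ and $x\in X_j$, let $u\cdot x$ be the point of $X_j$ with image $(f(x),uz(x))$. It does not depend on $j$. This defines an action by homeomorphisms which preserves the sheets and the fibers of $f$. The orbit of $x$ is infinite unless $z(x)=0$. A set or map is called \df{invariant} if it is so under this action for some $M$, hence for all larger $M$. If $\chi$ is an invariant colouring, the sets
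\begin{equation}\label{eq:G}
G_{jk}=\{(f(x),z(x),\chi(x)):x\in X_j\cap X_k\}
\end{equation}
are stable under $U_M^q$ for large $M$.

Toric systems and invariance are preserved by restriction to compact invariant subsets. They are also preserved by pull-back along continuous maps $Y'\to Y$ with $Y'$ compact. A toric system is \df{sorted} if $vz_1\le\dots\le vz_q$ everywhere.

\begin{lemma}\label{le:sort}
Every toric system can be replaced by a sorted one with the same orbits.
\end{lemma}

\begin{proof}
Let $\tau(x)$ be the permutation which sorts the $z_i(x)$ by increasing valuation, ties being broken by index. Let $z'(x)$ be the sorted tuple. Near a point $x_0$, the coordinates which are non-zero at $x_0$ keep their valuations and come first, while the others tend to $0$. So $z'$ is continuous. The sets $\{x\in X_j:\tau(x)=\tau\}$ are invariant, hence so are their closures. On each closure $z'$ is a fixed permutation of $z$. Take these closures as sheets.
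\end{proof}

Let $z$ be a toric system for $g:X\to B$, with an invariant colouring $\chi$. Call a colouring of $B$ \df{sufficient} if, for all $j,k$, points of the same colour have the same fiber in $G_{jk}$. One exists by Lemma~\ref{le:elim}, and it remains sufficient after pull-back.

\begin{lemma}\label{le:compose}
In this situation, let $w:B\to R^r$ be a toric system for $h:B\to Y$, with sheets $B_l$, which leaves a sufficient colouring invariant. Then $(w\circ g,z)$, with sheets $X_j\cap g^{-1}(B_l)$, is a toric system for $h\circ g$ which leaves $\chi$ invariant.
\end{lemma}

\begin{proof}
Injectivity on the sheets is clear. Let $x\in X_j\cap X_k$ with $b=g(x)\in B_l\cap B_{l'}$, and let $(u',u)\in U_M^r\times U_M^q$ with $M$ large. The point $b'=u'\cdot b$ lies in $B_l\cap B_{l'}$ and has the colour of $b$. The pair $(uz(x),\chi(x))$ lies in the fiber of $G_{jk}$ over $b$, hence in the fiber over $b'$. So some $x'\in X_j\cap X_k$ has $g(x')=b'$, $z(x')=uz(x)$ and $\chi(x')=\chi(x)$. This proves both stability and invariance.
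\end{proof}

The next lemma also follows from \cite[Theorem~3.5]{Da19}. We give a proof which does not use triangulation.

\begin{lemma}\label{le:finite}
A continuous finite-to-one map $f$ on a compact set $X$ is injective on each member of some finite compact cover of $X$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a complete type over $K$ containing $X$. Call a type a specialization of $\mathfrak p$ if it contains all the closed sets in $\mathfrak p$. We claim that two specializations $\mathfrak p_1,\mathfrak p_2$ of the same dimension are equal.

Otherwise take a subset of $X$ of that dimension which lies in $\mathfrak p_1\setminus\mathfrak p_2$. Its closure $F_1$ still lies in $\mathfrak p_1\setminus\mathfrak p_2$, because the added points form a set of smaller dimension. Choose $F_2$ symmetrically. The two closed sets on which the distance to $F_1$ is at most, or at least, the distance to $F_2$ cover $X$. One of them, say the first, belongs to $\mathfrak p$ and so to $\mathfrak p_2$. Its intersection with $F_2$ is contained in $F_1$, so $F_1\in\mathfrak p_2$, a contradiction.

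Now let $x_1,x_2$ realize specializations of $\mathfrak p$, with $f(x_1)=f(x_2)$. They have the same transcendence degree over $K$, hence the same type. As $f$ is injective on the pieces of a partition, $x_1=x_2$. By the compactness theorem, $f$ is injective on some closed set in $\mathfrak p$. By compactness again, finitely many such sets cover $X$.
\end{proof}

\subsection{One variable}

The points of a finite subset of $K$ can be numbered continuously.

\begin{lemma}\label{le:select}
There is a continuous map $s:K^d\to K^d$, constant on the orbits of the symmetric group, such that $s(x)$ is always a permutation of $x$.
\end{lemma}

\begin{proof}
We use induction on $d$. Fix $n>vd$ and a total order on $(R/\pi^nR)^\times$. On the diagonal put $s(x)=x$. Off the diagonal, let $\bar x$ be the mean of the $x_i$. Among the indices minimizing $v(x_i-\bar x)$, let $I$ be the set of those minimizing $\ac_n(x_i-\bar x)$. This set is non-empty and locally constant. It is a proper subset, since otherwise all the $x_i-\bar x$ would lie in one coset of $U_n$ and could not have sum $0$. Let $s(x)$ be $s((x_i)_{i\in I})$ followed by $s((x_i)_{i\notin I})$. Then $s$ is continuous off the diagonal by induction. It is continuous on the diagonal because $s(x)$ is a permutation of $x$.
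\end{proof}

\begin{lemma}\label{le:line}
Let $B$ be compact, and let $Q_1,\dots,Q_s$ be polynomials in $T$ whose coefficients are continuous functions on $B$. Assume that no $Q_l(b,T)$ is the zero polynomial. Then $B\times R\to B$ has a toric system $z:B\times R\to R$ for which the classes of the $Q_l$ mod $U_n$ are invariant, for every $n$. On each sheet, $z(b,t)=t-c_j(b)$ with $c_j$ continuous.
\end{lemma}

\begin{proof}
Let $d\ge1$ bound the degree of $Q=\prod Q_l$. Like a finite extension of $\QQ_p$, the field $K$ has a finite extension $F$ which splits all polynomials of degree at most $d$ over $K$, and $F$ has a valuation basis containing $1$. So there is a $K$-linear map $F\to K$ which fixes $K$ and does not decrease valuations. Let $\tau:\PP^1(F)\to R$ be equal to this map on the valuation ring $R_F$ of $F$, and to $0$ elsewhere. Then $\tau$ is continuous and
\begin{equation}\label{eq:tau}
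v(t-\tau(\alpha))\ge v(t-\alpha)\qquad(t\in R,\ \alpha\in F).
\end{equation}

Viewed as a binary form of degree $d$, the polynomial $Q(b,T)$ has roots $\alpha_1,\dots,\alpha_d$ in $\PP^1(F)$. Put
\[
(c_1(b),\dots,c_d(b))=s(\tau(\alpha_1),\dots,\tau(\alpha_d)).
\]
The set of all tuples $(b,\alpha_1,\dots,\alpha_d)$ is compact, when $F$ is identified with a power of $K$. So the $c_j$ have compact graphs and are continuous.

Let $j(b,t)$ be the least index maximizing $v(t-c_j(b))$, and let $z(b,t)=t-c_{j(b,t)}(b)$. Then $vz$ is continuous, and $j$ is locally constant where $z\ne0$. So $z$ is continuous. Let $X_j$ be the union of the graph of $c_j$ and the set where $j(b,t)=j$. It is closed, and $z=t-c_j$ on it. Distinct sheets meet only where $z=0$.

Let $(b,t)\in X_j$ with $z\neq0$, let $u\in U_M$, and put $t'=c_j(b)+uz$. Then $v(t'-t)\ge M+vz$. So $v(t'-c_k(b))=v(t-c_k(b))$ for all $k$, and $(b,t')\in X_j$. Thus we have a toric system. By \eqref{eq:tau}, $vz\ge v(t-\alpha)$ for each finite root $\alpha$. Hence $(t'-\alpha)/(t-\alpha)\in1+\pi^MR_F$, and $Q_l(b,t')\in Q_l(b,t)U_M$.
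\end{proof}

\subsection{Several variables}

A \df{blow-up} of $R^d$ is the closure $Z$ of the graph of a finite tuple of rational maps from $R^d$ to projective spaces. Writing these maps with coprime coordinates shows that they are defined outside an algebraic set of dimension at most $d-2$. The projection $Z\to R^d$ is a homeomorphism outside this set, and it is surjective because $Z$ is compact. The part of $Z$ above any non-empty Zariski open set is dense. Enlarging the tuple gives a \df{further blow-up} $Z'\to Z$.

Fixing the position of the first unit coordinate in each projective factor partitions $Z$ into clopen \df{charts}. On each chart, a polynomial in the coordinates of $Z$ agrees on a dense subset with a rational function on $R^d$.

\begin{proposition}\label{pr:toric}
Let $X$ be compact, $X\to R^d$ continuous, and $\chi$ a colouring of $X$. There is a blow-up $Z$ of $R^d$ such that $X\times_{R^d}Z\to Z$ has a sorted toric system which leaves $\chi$ invariant. In particular, taking $d=0$, there is such a system on $X$.
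\end{proposition}

\begin{proof}
After rescaling, the graph embeds $X$ in $R^d\times R^m$. Extend $\chi$ by $0$ and add to it the indicator function of $X$. By Lemma~\ref{le:sort} it suffices to prove the following. For every blow-up $Z$ and every colouring $\chi$ of $Z\times R^m$, there is a further blow-up $Z'$ such that $Z'\times R^m\to Z'$ has a toric system leaving $\chi$ invariant. We use induction on $m$, the case $m=0$ being trivial.

By Lemma~\ref{le:elim}, $\chi$ depends only on the classes mod $U_n$ of finitely many polynomials $P_l(\zeta,x)$. On each chart, the coefficients of $P_l$ as a polynomial in $x$ either all vanish identically or define a rational map to a projective space. Adding these maps gives a further blow-up $Z_1$. By density, on $Z_1$ we have
\[
P_l(\zeta,x)=a_l(\zeta)\,Q_l(\zeta,x),
\]
where the coefficients of $Q_l$ are continuous and have no common zero. On charts where $P_l$ vanishes we take $a_l=0$ and $Q_l=1$.

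Let $e$ exceed the degrees in $x$ of all the $Q_l$. Apply the polynomial automorphism of $R^m$ given by
\[
x_i=x'_i+T^{e^{m-i}}\quad(i<m),\qquad x_m=T.
\]
The monomials in $x$ which occur become monic polynomials in $T$ of distinct degrees. So $Q_l$ is a non-zero polynomial in $T$ at every point $(\zeta,x')$ of $B=Z_1\times R^{m-1}$. Lemma~\ref{le:line} gives a toric system for $B\times R\to B$. It leaves $\chi$ invariant, since the $a_l$ are constant on its orbits.

Apply the induction hypothesis to a sufficient colouring of $B$. Pull back to the resulting blow-up, and conclude by Lemma~\ref{le:compose}.
\end{proof}

\section{Cellular monoplexes}\label{se:cells}

\subsection{Gauges}

A \df{gauge} on $Y$ is a locally constant function $\beta$ from an open subset of $Y$ to $\cZ$, such that $|\beta(y)|\to\infty$ whenever $y$ tends to a point of $Y$ outside the domain. For example, if $g:Y\to\PP^1$ is continuous, then $vg$ is a gauge defined where $g\ne0,\infty$.

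An \df{$H$-system} is a family of gauges $\beta_c$, indexed by the $c\in\ZZ^s$ with $|c|\le H$, with $\beta_0=0$ on $Y$ and the following property. Whenever indices satisfy $c=\sum n_lc_l$ with $n_l\in\ZZ$, the gauge $\beta_c$ is defined and equal to $\sum n_l\beta_{c_l}$ wherever all the $\beta_{c_l}$ are defined. The system \df{extends} a tuple $P$ of at most $s$ functions if $\beta_{e_l}=vP_l$ wherever $P_l\ne0$, the $e_l$ being the standard basis vectors. These notions are preserved by continuous pull-back.

\begin{lemma}\label{le:system}
Let $P$ be a tuple of polynomial functions on a blow-up $Z$, and let $H\ge1$. On some further blow-up there is an $H$-system extending $P$.
\end{lemma}

\begin{proof}
Work on one chart, where the $P_l$ agree with rational functions on a dense set. Replace those which are zero by $1$. After a further blow-up, the rational functions $\prod P_l^{c_l}$ with $|c|\le H$ extend to continuous maps to $\PP^1$. Let the $\beta_c$ be their valuations. The required multiplicative identities hold on a dense set, hence wherever their factors are finite and non-zero.
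\end{proof}

We shall need to add a gauge with a prescribed domain without blowing up again. This is possible if its values stay far from those of the old gauges.

\begin{lemma}\label{le:gap}
Let $(\beta_c)$ be an $H$-system on $Y$, and let $w:Y\to R$ be continuous. There is a gauge $\delta$ with domain $\{w\ne0\}$ such that the functions
\[
\beta_{(c,0)}=\beta_c,\qquad\beta_{(c,d)}=\beta_c+d\delta\quad(0<|d|\le H)
\]
form an $H$-system, each sum being defined on the intersection of the domains. The value $\delta(y)$ depends only on $vw(y)$ and on the partial family $(\beta_c(y))_c$.
\end{lemma}

\begin{proof}
Let $L$ be the number of indices $c$. Where $w\ne0$ put $\varepsilon=1+vw$. The $L+1$ intervals
\[
\big[\tfrac12(4H)^j\varepsilon,\ \tfrac12(4H)^{j+1}\varepsilon\big),\qquad0\le j\le L,
\]
are disjoint, so one of them contains none of the $|\beta_c(y)|$. Take the least such $j$ and put $\delta=(4H)^j\varepsilon$. Near any point each $\beta_c$ is either constant, or as large as we like in absolute value wherever it is defined. So $\delta$ is locally constant. It is a gauge because $\delta\ge\varepsilon$.

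Where both are defined, we have $|\beta_c|<\delta/2$ or $|\beta_c|\ge2H\delta$. In either case
\[
|\beta_c+d\delta|\ge\tfrac12\max(|\beta_c|,\delta)\qquad(0<|d|\le H).
\]
So $\beta_c+d\delta$ is a gauge. The linear identities follow from those of the $\beta_c$.
\end{proof}

\subsection{Construction of the cells}

Let $E_k$ be the set of $(y,a)\in Y\times\Gamma^k$ with $0\le a_1\le\dots\le a_k$. We put $a_0=0$. Fix a system of gauges on $Y$. An \df{$H$-form} on $E_k$ is a partial function
\[
n_0+n_1a_1+\dots+n_ka_k+\beta_c(y),\qquad n_i\in\ZZ,\quad|n_i|,|c|\le H.
\]
It is defined where $\beta_c$ is defined and all the $a_i$ with $n_i\ne0$ are finite. A set is \df{$H$-homogeneous} if each $H$-form is either nowhere defined on it, or everywhere defined with constant sign (positive, zero or negative) and constant residue mod $H!$.

Fix $q$ and $H_q\ge2$, and define $H_{k-1}=5H_k^2\cdot H_k!$ for $1\le k\le q$. Suppose that $(\beta_c)$ is an $H_0$-system, and that $\cT$ is a partition of $Y$ such that:
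\begin{description}
\item[(T1)] every $T\in\cT$ is $H_0$-homogeneous;
\item[(T2)] the closure of every $T\in\cT$ is the union of a chain of members of $\cT$;
\item[(T3)] if $T''<T'$ in $\cT$, some $\beta_c$ with $|c|\le1$ is defined on $T'$ but not on $T''$.
\end{description}
Condition (T2) makes $\cT$ a closed monoplex in the terminology of \cite{Da19}.

Starting with $\cC_0=\cT$, we define partitions $\cC_k$ of $E_k$ into \df{cells}. A \df{candidate} at level $k$ is a partial function $\lfloor\ell/n\rfloor+\varepsilon$, where $\ell$ is an $H_k$-form on $E_{k-1}$, $1\le n\le H_k$ and $\varepsilon\in\{0,1\}$. The \df{walls} at $e\in E_{k-1}$ are those values of candidates at $e$ which are at least $a_{k-1}$. Let $\gamma_i(e)$ be the $i$-th smallest wall, or $\infty$ if there are fewer than $i$ walls. Note that $\gamma_1=a_{k-1}$. For each $C\in\cC_{k-1}$, the cells of $\cC_k$ above $C$ are $C\times\{\infty\}$ and the non-empty sets
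\[
C[i,\rho]=\{(e,a)\in C\times\cZ:\ \gamma_i(e)\le a<\gamma_{i+1}(e),\ a\equiv\rho \bmod H_k!\},
\]
with $i\ge1$ and $0\le\rho<H_k!$.

\begin{proposition}\label{pr:cells}
For $1\le k\le q$ the following hold.
\begin{enumerate}
\item The functions $\gamma_i:E_{k-1}\to\Gamma$ are continuous.
\item On each $C\in\cC_{k-1}$, each $\gamma_i$ is either identically $\infty$, or of the form $\ell/n+\text{constant}$ with $\ell,n$ as above and with constant residue mod $H_k!$. Each cell above $C$ projects onto $C$ and is $H_k$-homogeneous.
\item Each cell of $\cC_k$ is a closed subset of some $T\times\cZ^l\times\{\infty\}^{k-l}$ with $T\in\cT$.
\item The closure of each cell of $\cC_k$ is the union of a chain of cells.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $k$, and write $H=H_k$.

(1) We claim that, for each $\kappa\in\cZ$, the set of walls which are at most $\kappa$ is locally constant. Near a point where $a_{k-1}=\infty$ this set is empty. Near any other point all the $a_i$ are constant, and each gauge is either constant or too large to contribute. This proves the claim, and (1) follows.

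(2) The cell $C$ is $H_{k-1}$-homogeneous. So a form $\ell$ defined on $C$ has constant residue mod $n\cdot H!$. Each candidate is therefore of the form $\ell/n+\text{constant}$ on $C$, with constant residue mod $H!$. For two candidates $\gamma,\gamma'$ defined on $C$ and an integer $|j|\le H!$, the function
\[
nn'(\gamma-\gamma'-j)=n'\ell-n\ell'+\text{constant}
\]
agrees on $C$ with an $H_{k-1}$-form, so it has constant sign. Hence the candidates, including $a_{k-1}$ if it is finite, are ordered in the same way throughout $C$. Hence also the fibers of $C[i,\rho]$ over $C$ are all empty or all non-empty.

It remains to check homogeneity for a form $\pm(na_k-\ell)$ with $n\ge1$. It is undefined on $C\times\{\infty\}$. On $C[i,\rho]$, if defined, it has constant residue. Its sign is determined by the residue of $\ell$ mod $n$ and the position of $a_k$ relative to $\lfloor\ell/n\rfloor$ and $\lfloor\ell/n\rfloor+1$. These are constant on the cell.

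(3) By (1), the conditions on $(e,a)$ in the definition of $C[i,\rho]$ define a clopen subset of $E_{k-1}\times\cZ$. So (3) follows by induction.

(4) We first prove:
\begin{quote}
$(*)$ If $C''<C'$ in $\cC_{k-1}$ and $a_{k-1}$ is finite on $C''$, then there are strictly more walls on $C'$ than on $C''$.
\end{quote}
All the $a_i$ are finite on both cells. By (3) the cells therefore lie above distinct members $T''<T'$ of $\cT$. Take $\beta_c$ as in (T3), and let $e=(y,a)\in C'$ be close to a point $e_0\in C''$. By (1), the walls at $e_0$ are walls at $e$. Moreover $|\beta_c(y)|$ is a wall at $e$, larger than all of these. This proves $(*)$.

Assertion (4) is clear for $C\times\{\infty\}$. The closure of a cell $C[i,\rho]$ is the union of
\begin{itemize}
\item the non-empty sets $C''[i,\rho]$ with $C''\le C$, and
\item the sets $C'\times\{\infty\}$ with $C'\le C$ and $\gamma_{i+1}=\infty$ on $C'$.
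\end{itemize}
For points with $a_k$ finite, this follows from the clopen conditions used in (3). For the other points it follows from (1), since each fiber of $C[i,\rho]$ is unbounded or contains an element at least $\gamma_{i+1}-H!$.

By induction, and by the same description applied to each $C''$, both lists are chains. It remains to compare $C''[i,\rho]$ with $C'\times\{\infty\}$. There are at least $i$ walls on $C''$ and at most $i$ on $C'$. So $(*)$ excludes $C''<C'$. Hence $C'\le C''$, and $C'\times\{\infty\}\le C''[i,\rho]$.
\end{proof}

\section{Cartesian morphisms}\label{se:cart}

A \df{folding} of index $M$ of a compact set $X$ is a pair $(\cS,\xi)$, where $\cS$ is a partition of $X$ and $\xi:X\to D^k$ is continuous, such that for every $S\in\cS$:
\begin{itemize}
\item $\xi$ is injective on $\ov S$, and $\xi(S)$ is an integral simplex;
\item $\ov S$ is a union of members of $\cS$, whose images are the faces of $\xi(S)$.
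\end{itemize}
Different members may have overlapping images. We remove the overlaps in Lemma~\ref{le:unfold}.

A colouring is \df{$N$-affine} if, on each $S$, each of its components has the form $\kappa+N\sum n_iv\xi_i$, with $\kappa\in\cZ$, $n_i\in\ZZ$ and $i$ in the support. If $N\ge2$, an $N$-affine indicator function is constant on each $S$.

Let $z$ be a toric system for $f:X\to Y$ with an invariant colouring $\chi$. Choose $M_0$ such that the sets $G_{jk}$ of \eqref{eq:G} are stable under $U_{M_0}^q$. A tuple $P$ of functions on $Y$ \df{controls} these data if there is a partition $\cY$ of $Y$ with two properties:
\begin{itemize}
\item on each piece, every $P_l$ vanishes everywhere or nowhere;
\item for each piece and each non-zero value of the tuple $(\ac_{M_0}z_i)_i$, the conditions $(y,z,\alpha)\in G_{jk}$ are expressed by parameter-free Presburger formulas in $\alpha$ and those $vz_i$, $vP_l(y)$ which are finite.
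\end{itemize}
After a pull-back, $P$ still controls the data, with the same formulas.

\begin{lemma}\label{le:lift}
Let $z:X\to R^q$ be a sorted toric system for $f$, with an invariant colouring $\chi$, controlled by $P$. Let $N\ge1$. There are an integer $H\ge\max(2,N)$ and multiples $N_1,\dots,N_q$ of $N$, depending only on $q$, $N$ and the formulas, and there are an integer $M_1$ and a colouring $\chi_0$ of $Y$, with the following property.

Let $(\beta_c)$ be an $H$-system extending $P$. Let $(\cT,\eta)$ be a folding of $Y$ of index $M\ge M_1$ which satisfies \textup{(T1)} and \textup{(T3)} with $H_0=H$, and for which $\chi_0$ and the $\beta_c$, where defined, are $H!$-affine. Then $X$ has a folding $(\cS,\xi)$ of index $M$, with
\[
\xi=(\eta\circ f,\,x_1,\dots,x_q),
\]
such that $\chi$ is $N$-affine and $f$ maps each $S\in\cS$ onto a member of $\cT$. Each $S$ lies in one sheet, and on it $z_k=\lambda_kx_k^{N_k}$ with constants $\lambda_k\ne0$.

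If $Y$ is a point, such a folding exists for every sufficiently large $M$.
\end{lemma}

\begin{proof}
\emph{Choice of the data.} Presburger arithmetic eliminates quantifiers, and its definable functions are piecewise affine \cite{Cl03}. So we can choose $H_q\ge\max(2,N)$ with the following property. Fix a piece of $\cY$ and a non-zero value of $\ac_{M_0}z$. Consider a set of such pairs $(y,z)$ on which all integer affine forms in the finite $vz_i$, $vP_l(y)$, with coefficients bounded by $H_q$, have constant sign and constant residue mod $H_q!$. Then this set is contained in or disjoint from each $(f,z)(X_j\cap X_k)$. Moreover, on its preimage in a sheet, $\chi$ is an affine function of these valuations, with linear coefficients in $(N/H_q!)\ZZ$.

Define the $H_k$ as in Section~\ref{se:cells}. Put $H=H_0$ and $N_k=H_k!$, and take $M_1\ge M_0$ larger than all the $vN_k$. Let $\chi_0$ record the pieces of $\cY$, the sets $f(X_j\cap X_k\cap\{z=0\})$, and the restrictions of $\chi$ to the sets $X_j\cap\{z=0\}$, viewed as functions of $y$ and extended by $0$.

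\emph{The partition.} A folding satisfies (T2), so Proposition~\ref{pr:cells} applies. For each $k$ choose representatives $\lambda$, with $0\le v\lambda<N_k$, of the finitely many cosets of $Q_{N_k,M+vN_k}\setminus\{0\}$ in $K^\times$. Every non-zero $z_k\in R$ is uniquely of the form $\lambda x_k^{N_k}$ with $x_k\in D$. Put $x_k=0$ if $z_k=0$. Then $x_k$ depends continuously on $z_k$.

Let $C\in\cC_q$. Let $\lambda=(\lambda_k)$ be a tuple of representatives such that $a_k\equiv v\lambda_k\bmod N_k$ on $C$ whenever $a_k$ is finite. Put
\[
C^\lambda=\{(y,z):(y,vz)\in C,\ z_k\in\lambda_kQ_{N_k,M+vN_k}\text{ for all }k\}.
\]
These sets partition the set of all $(y,z)$ with $z$ sorted. Each projects onto a member $T$ of $\cT$. The valuation is continuous and open from $R\cap\lambda_kQ_{N_k,M+vN_k}$ onto a closed subset of $\Gamma$. Hence the closure of $C^\lambda$ is the union of the chain of sets $C'^\lambda$ with $C'\le C$.

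The forms considered in the choice of $H_q$ agree with $H_q$-forms, because $(\beta_c)$ extends $P$. So each $(f,z)(X_j\cap X_k)$ is a union of sets $C^\lambda$. This follows from homogeneity where $z\ne0$, and from the choice of $\chi_0$ where $z=0$. Therefore the non-empty preimages of the $C^\lambda$ in the various sheets are pairwise equal or disjoint. They form the partition $\cS$. On each member, the finite $vz_k=v\lambda_k+N_kvx_k$ and the finite $vP_l$ are $H_q!$-affine. So $\chi$ is $N$-affine; where $z=0$ we use $\chi_0$ again.

\emph{The simplexes.} Let $S\in\cS$ correspond to $C^\lambda$. Then $\xi$ is injective on $\ov S$. Let $C_k\in\cC_k$ be the projection of $C$, and let $S_k$ be the image of $S$ under $(\eta\circ f,x_1,\dots,x_k)$. We show by induction that $S_k$ is the preimage of a discrete polytope with integral bounds. This holds for $S_0=\eta(T)$.

If $C_k=C_{k-1}\times\{\infty\}$, then $S_k=S_{k-1}\times\{0\}$. If $C_k=C_{k-1}[i,\rho]$, then $S_k$ is defined above $S_{k-1}$ by $x_k\in D\setminus\{0\}$ and
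\[
\Big\lceil\frac{\gamma_i-\rho}{N_k}\Big\rceil\le vx_k\le\Big\lceil\frac{\gamma_{i+1}-\rho}{N_k}\Big\rceil-1.
\]
The lower bound is non-negative, and all fibers are non-empty. By Proposition~\ref{pr:cells}(2), each finite bound equals $\ell/(nN_k)$ plus a constant, with $n\le H_k$. The integer $nN_k$ divides $H!$ and all $N_l$ with $l<k$. So the bound is an affine function of the valuations of the coordinates of $S_{k-1}$, with integer coefficients. By Proposition~\ref{pr:cells}(1), it extends continuously to the closure of $S_{k-1}$. Since $v$ is open on $D$, it is largely continuous as a function of the valuations. This completes the induction.

Each member of $\cS$ in $\ov S$ has an image of constant support. If two of them have the same support, their cells lie above the same member of $\cT$ and have the same finite coordinates. These cells are comparable, so they are equal by Proposition~\ref{pr:cells}(3). The images are thus exactly the faces of $\xi(S)$. They form a chain, so $\xi(S)$ is a simplex.

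Finally let $Y$ be a point. Lemma~\ref{le:elim} gives a controlling tuple of constants, which we may take non-zero. The constants $\beta_c=\sum c_lvP_l$ and the trivial folding of $Y$ satisfy all the assumptions.
\end{proof}

\begin{lemma}\label{le:unfold}
The foldings $(\cS,\xi)$ and $(\cT,\eta)$ of Lemma~\ref{le:lift} give a triangulation of $f$ of index $M$. Its simplexes are the members of $\cS$ and $\cT$. The non-zero coordinates of a point are those of its image under $\xi$ or $\eta$, in the same order.
\end{lemma}

\begin{proof}
Group the members of $\cS$ according to their least face. The union of each group is clopen, so we treat one group at a time. If $\xi_i\neq0$ on $S$, let $S(i)$ be the least face of $S$ on which $\xi_i\ne0$. Introduce one coordinate for each distinct pair $(i,S(i))$, and order these pairs so that $i$ is non-decreasing. Define $\tilde\xi$ on $S$ by putting $\xi_i$ in position $(i,S(i))$ and $0$ in all other positions.

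If $S_0\le S$ and $\xi_i\ne0$ on $S_0$, then $S_0(i)=S(i)$. So on $\ov S$ the map $\tilde\xi$ differs from $\xi$ only by insertion and deletion of identically zero coordinates. Hence $\tilde\xi$ is continuous, and $\tilde\xi(S)$ is an integral simplex with faces $\tilde\xi(S_0)$ for $S_0\le S$.

The support of $\tilde\xi(S)$ determines $S$. Indeed $S$ is the largest among the least member of the group and the $S(i)$, because proper faces have smaller supports. So $\tilde\xi$ is injective on the union of the group. It is thus a homeomorphism onto the union of a closed rooted complex. Do the same for $\cT$. The two conditions on $\Phi$ follow from Lemma~\ref{le:lift}.
\end{proof}

\begin{proposition}\label{pr:assemble}
Let $f,z,\chi,P,N$ and $H$ be as in Lemma~\ref{le:lift}. Assume that $Y$ carries an $H$-system extending $P$, and let $\chi_Y$ be a colouring of $Y$. Then for every sufficiently large $M$, the map $f$ has a triangulation of index $M$ for which $\chi$ and $\chi_Y$ are $N$-affine.

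More precisely, there is a colouring $\chi_1$ of $Y$ such that any sorted toric system $w$ on $Y$ leaving $\chi_1$ invariant yields such triangulations. In them, each simplex of $Y$ lies in a sheet of $w$. On it, the non-zero $w_i$ are constant multiples of powers of the corresponding non-zero coordinates, with exponents which are positive multiples of $N$.
\end{proposition}

\begin{proof}
Let $\chi_1$ record $\chi_0$, $\chi_Y$, and the domains and values of the $\beta_c$. A sorted toric system $w:Y\to R^r$ leaving $\chi_1$ invariant exists by Proposition~\ref{pr:toric}. Take any such $w$, and apply Lemma~\ref{le:gap} successively to $w_1,\dots,w_r$. We get a larger $H$-system extending $P$. Its members are invariant, and those with $|c|\le1$ include gauges $\delta_i$ with domain $\{w_i\ne0\}$.

Enlarge $\chi_1$ so that it records the new gauges. Add the indicator functions of the sets on which an $H$-form on $Y$ has a given sign and a given residue mod $H!$. This colouring is still invariant. Apply the last assertion of Lemma~\ref{le:lift} to it and to $w$, with $H!$ in place of $N$. For all large $M$ we get a folding $(\cT,\eta)$ of $Y$ for which it is $H!$-affine. In particular (T1) holds.

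If $T''<T'$, some $w_i$ vanishes on $T''$ and nowhere on $T'$. Then $\delta_i$ gives (T3). Now apply Lemma~\ref{le:lift} to $f$, followed by Lemma~\ref{le:unfold}.
\end{proof}

\section{Triangulation}\label{se:triang}

Let $\chi$ and $\chi_Y$ be colourings of $X$ and $Y$ recording, for the $\theta_i$ on the respective set, the finite values of $v\theta_i$ and the indicator functions of the level sets of $\ac_n\theta_i$. We may assume $N\ge2$. If these colourings are $N$-affine in a triangulation of index $M\ge n$, then it is $(n,N)$-adapted to the $\theta_i$. Indeed, on a simplex where $\theta_i\ne0$, its quotient by a suitable $\prod x_j^{N\alpha_j}$ has constant $v$ and constant $\ac_n$.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:nomod}]
Suppose first that $X$ and $Y$ are compact. For Theorem~\ref{th:main} put $X_1=X$, $X_2=\emptyset$, $Y_1=Y$ and $d=\dim Y$. For Theorem~\ref{th:nomod} put $Y_1=f(X_1)$ and $d=1$. Noether normalization of the Zariski closure of $Y_1$ gives, after rescaling, a linear map $L:Y\to R^d$ which is finite-to-one on $Y_1$. Partition $Y_1$ into pieces on which $L$ is injective. Enlarge $\chi$ so that it records $X_2$ and the preimages of these pieces.

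\medskip
\emph{Step 1: a toric system.} Apply Proposition~\ref{pr:toric} to $L\circ f:X_1\to R^d$. We get a blow-up $Z$ of $R^d$. Let a tilde denote the fiber product with $Z$ over $R^d$. We have a sorted toric system $z$ for $\tilde X_1\to Z$ which leaves $\chi$ invariant.

On each orbit, both $L(f(x))$ and the piece containing $f(x)$ are constant. So $\tilde f:\tilde X\to\tilde Y$ is constant on orbits, and $z$ is a toric system for its restriction to $\tilde X_1$. The orbit of a point of $\tilde X_1\cap\tilde X_2$ lies in a fiber of $\tilde f_{|\tilde X_2}$, which is finite. So $z=0$ at such a point, and $z$ extends continuously by $0$ to $\tilde X_2$. Add the sheets given by Lemma~\ref{le:finite} for $\tilde X_2$. Since $z=0$ on them, we obtain a sorted toric system for $\tilde f$ which leaves $\chi$ invariant.

The points where $z\ne0$ lie above $\tilde Y_1$, whose pieces project injectively to $Z$. Apply Lemma~\ref{le:elim} to the images over $Z$ of the corresponding parts of the sets $G_{jk}$. This shows that the system is controlled by a tuple $P$ of polynomial functions \emph{on $Z$}.

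\medskip
\emph{Step 2: the modification.} Let $H$ be given by Lemma~\ref{le:lift}. The same $H$ works after any pull-back. By Lemma~\ref{le:system}, a further blow-up $Z'$ carries an $H$-system extending $P$. The map $Z'\to R^d$ is a homeomorphism outside a closed set $\Sigma_0\subseteq R^d$ of dimension at most $d-2$. So the surjection $Y\times_{R^d}Z'\to Y$ is a homeomorphism outside $\Sigma=L^{-1}(\Sigma_0)$.

Choose a section of this surjection. It is continuous on a dense open set $V\supseteq Y\setminus\Sigma$. Let $Y'$ be the closure of the image of $V$. Then $\sigma:Y'\to Y$ is a modification, and a homeomorphism over $Y\setminus\Sigma$. In Theorem~\ref{th:main}, $L$ is finite-to-one, so $\dim\Sigma\le d-2$. In Theorem~\ref{th:nomod}, $\Sigma$ is empty and we identify $Y'$ with $Y$.

\medskip
\emph{Step 3: conclusion.} Pull back the toric system along $Y'\to\tilde Y$, and the gauges along $Y'\to Z'$. Add the indicator function of $\Sigma$ to $\chi_Y$. Proposition~\ref{pr:assemble} gives the required triangulations of $f'$.

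\medskip
It remains to treat arbitrary $X\subseteq K^m$ and $Y\subseteq K^k$ in Theorem~\ref{th:main}. Identify $X$ with the graph of $f$. Let $\ov X$ and $\ov Y$ be the closures in $(\PP^1)^{m+k}$ and $(\PP^1)^k$. Then $\dim\ov Y=\dim Y$, and $f$ extends to the projection $\ov X\to\ov Y$. Apply the compact case, with $X$ and $Y$ recorded in the colourings. As $Y$ is dense in $\ov Y$, the modification of $\ov Y$ restricts to a modification $Y'$ of $Y$. The sets $Y'$ and $X\times_YY'$ are unions of simplexes, and we discard the other simplexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:function}]
In the proof above we have $\ov Y=\PP^1$, and there is no modification. We choose the toric system $w$ of Proposition~\ref{pr:assemble} as follows. On $K$, the colouring $\chi_1$ depends only on the classes, mod some $U_{n'}$, of finitely many non-zero polynomials $Q_l$. Choose $a\in K^\times$ such that all their roots have valuation at least $va$.

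On $aR$ use Lemma~\ref{le:line} in the variable $t/a$, with $B$ a point. On each sheet $w=t/a-c_j$ with $c_j$ constant. Take the clopen set $\PP^1\setminus aR$ as one more sheet, with $w=a/t$. At its finite points $Q_l(ut)\in Q_l(t)U_M$ for $u\in U_M$, so $\chi_1$ is invariant.

On a simplex of the target, either $w=0$, or $w=\lambda x^k$, where $x$ is the only non-zero coordinate and $k$ is a positive multiple of $N$. So $t$ is constant, or equal to $ac_j+a\lambda x^k$, or equal to $a\lambda^{-1}x^{-k}$. In the last two cases, $x$ is the first non-zero coordinate of every simplex of the source lying above this one.
\end{proof}

\end{document}
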